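# A Short Derivation of the Generalized Mutual Information for Channels with Transceiver Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a channel with memoryless transceiver distortion, Zhang showed that the generalized mutual information (GMI) of Gaussian codebooks with scaled nearest-neighbor decoding is $-\frac12\log(1-\Delta)$, where $\Delta$ is the squared correlation between input and output. This theorem is proved here by one linear change of variable and one application of Jensen's inequality. The inequality bounds the GMI of all decoder scalings at once, and it is an equality for the least-squares scaling. The rate is read off from the Jacobian of the change of variable. No moment generating function is evaluated, no optimization problem is solved, and no property of mutual information is used. The same substitution gives the complex-valued formula and the strong converse for the ensemble, and the formula for super-Nyquist sampling follows as a corollary.

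## I. Introduction

Amplifiers clip and converters quantize, yet receivers commonly keep the Euclidean decoding metric designed for linear Gaussian channels. Zhang [1] determined the resulting rate, measured by the generalized mutual information (GMI) [2], [3]. The central result of that work, [1, Prop. 1], states that a distorted channel with Gaussian codebooks has the GMI of a Gaussian channel with effective signal-to-noise ratio $\Delta/(1-\Delta)$. It also identifies the best scaling of the codewords in the decoder. The present paper gives a simpler proof of this result.

Several derivations are available. In [1], the author computed the moment generating function of a noncentral chi-square variable, reparametrized the resulting function of two variables, and maximized over each variable in turn. The extensions in [4]–[7] start from the same kind of computation. In [8], Lapidoth showed that additive noise affects the nearest-neighbor rate only through its power, so that it may be replaced by Gaussian noise; see also [9, Ch. 3]. The shortest derivations we know are due to Kramer [10]. In [10, Prop. 1], he wrote the GMI objective in closed form, passed to a Gaussian channel with the same second moments, and bounded the GMI by the mutual information of that channel. In [10, Sec. I-D], for the wider class of metrics of [6], he completed squares to obtain a Gaussian reverse channel and then optimized its mean and its variance.

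Each of these arguments first works out a Gaussian integral for arbitrary decoder parameters, and then finds or certifies the best parameters. We leave the integral unevaluated and change its variable in a way that does not depend on the decoder. The objective then becomes the claimed rate minus the gap in Jensen's inequality, and the Pythagorean theorem shows that the gap vanishes for the claimed decoder.

The ingredients are classical. A change of measure followed by Jensen's inequality is the easy half of the Gibbs variational principle, which links the primal and dual forms of the GMI [2] and is standard in lossy source coding [11]. Our substitution corresponds to the Gaussian reverse channel based on linear least-squares estimation [10, Sec. I-C]. Moment matching appears in [8]–[10] and, as an optimality criterion, in [12]. Our contribution is the short proof assembled from these ideas; the rate formulas are not new.

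Section II sets up the model and states the theorem. Section III contains the whole proof, and Section IV compares it with the earlier ones. Section V states the consequence for super-Nyquist sampling, and Section VI concludes. The Supplementary Material proves the coding statements and the extensions, none of which is needed for the main theorem.

## II. Framework for Real-Valued Channels

We adopt the model of [1], with natural logarithms. The decoder observes

$$W_k=f(X_k,Z_k),\qquad k=1,\dots,n,$$

where $f$ is a measurable distortion function and the noise $\{Z_k\}$ is independent and identically distributed (i.i.d.) and independent of the codebook and the message. The message is uniform on $\mathcal M=\{1,\dots,\lfloor e^{nR}\rfloor\}$, and all codeword symbols $X_k(m)$ are i.i.d. $\mathcal N(0,\mathcal E_s)$, with density $p_X$. We write $(X,W)$ for a generic input–output pair and assume $0<\mathbf E[W^2]<\infty$, as is needed for $\Delta$ below to be defined.

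Given a scaling parameter $a\in\mathbb R$, the decoder picks a message minimizing

$$D(m)=\frac1n\sum_{k=1}^n\,[W_k-aX_k(m)]^2,$$

breaking ties uniformly at random. Suppose that message $1$ is sent. The GMI, optimized over the scaling, is defined in [1] as

$$I_{\rm GMI}=\sup_{a\in\mathbb R,\ \theta<0}J(a,\theta),\qquad J(a,\theta)=\theta\,\mathbf E[(W-aX)^2]-\Lambda(\theta),\tag{1}$$

where $\Lambda(\theta)$ is the almost sure limit of $\frac1n\log\mathbf E[e^{n\theta D(2)}\mid W_1,\dots,W_n]$. The conditional expectation factors over $k$, so the law of large numbers gives

$$\Lambda(\theta)=\mathbf E[\lambda(W)],\qquad \lambda(w)=\log\int e^{\theta(w-ax)^2}p_X(x)\,dx.\tag{2}$$

Here $\lambda(W)$ is integrable because $\theta(w^2+a^2\mathcal E_s)\le\lambda(w)\le0$.

**Proposition 1** (Zhang [1, Prop. 1]). *The GMI is*

$$I_{\rm GMI}=\frac12\log\left(1+\frac{\Delta}{1-\Delta}\right),\qquad \Delta=\frac{(\mathbf E[WX])^2}{\mathcal E_s\,\mathbf E[W^2]},$$

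*with the value $+\infty$ when $\Delta=1$. It is achieved by the scaling $a_{\rm opt}=\mathbf E[WX]/\mathcal E_s$.*

### Remark on the Operational Meaning

The GMI is known to be the threshold rate of the random ensemble; see [3], [9]. For completeness, Supplementary Material A proves this in the following form.

**Proposition 2.** *As $n\to\infty$, the error probability averaged over the ensemble tends to $0$ if $R<I_{\rm GMI}$ and $a=a_{\rm opt}$. It tends to $1$ for every $a$ if $R>I_{\rm GMI}$.*

## III. Derivation of the GMI: A Single Change of Variable

Dividing $X$ by $\sqrt{\mathcal E_s}$ and $W$ by $\sqrt{\mathbf E[W^2]}$ only relabels $(a,\theta)$ as $\big(a\sqrt{\mathcal E_s/\mathbf E[W^2]},\ \theta\,\mathbf E[W^2]\big)$. So we may assume $\mathbf E[X^2]=\mathbf E[W^2]=1$. Put

$$\rho=\mathbf E[WX],\qquad \tau=\sqrt{1-\rho^2}.$$

The claim is then that $I_{\rm GMI}=-\log\tau$, achieved by $a=\rho$.

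*Proof of Proposition 1.* Suppose that $\tau>0$. Let $G\sim\mathcal N(0,1)$ be independent of $W$, and set

$$U=\rho W+\tau G,\qquad T=\theta(W-aU)^2+\tfrac12(G^2-U^2).$$

Under the substitution $x=\rho w+\tau g$ we have $p_X(x)\,dx=\tau\,e^{(g^2-x^2)/2}\,p_X(g)\,dg$, so (2) reads

$$\lambda(W)=\log\tau+\log\mathbf E[e^T\mid W].\tag{3}$$

Since $\mathbf E[U^2]=1$ and $\mathbf E[WU]=\rho$, the pair $(U,W)$ has the same second moments as $(X,W)$. Jensen's inequality therefore gives

$$\Lambda(\theta)\ \ge\ \log\tau+\mathbf E[T]\ =\ \log\tau+\theta\,\mathbf E[(W-aX)^2].\tag{4}$$

That is, $J(a,\theta)\le-\log\tau$ for all $a$ and $\theta$.

Now take $a=\rho$ and $\theta=-1/(2\tau^2)$. Since $W-\rho U=\tau(\tau W-\rho G)$,

$$2T=G^2-(\rho W+\tau G)^2-(\tau W-\rho G)^2=-W^2.\tag{5}$$

Thus $T$ is constant given $W$, and (4) is an equality.

In the degenerate case $\tau=0$ we have $W=\rho X$ almost surely, so $J(\rho,\theta)=\mathbf E[-\lambda(W)]$. As $\theta\downarrow-\infty$, the integral in (2) decreases to $0$ for every $w$. Hence $J(\rho,\theta)\to\infty$ by monotone convergence. ∎

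### Remark on Uniqueness

For $0<\Delta<1$, the proof also shows that the maximizing pair $(a,\theta)$ is unique. By the identity in (5), for general parameters,

$$T=\theta(W-aU)^2+\frac{(W-\rho U)^2}{2\tau^2}-\frac{W^2}{2}.$$

Equality in (4) requires $T$ to be almost surely constant given $W$. Given $W$, the variable $U$ is a nondegenerate Gaussian, and $W\neq0$ with positive probability. So the coefficients of $U^2$ and $WU$ must vanish, which means $2\theta\tau^2a^2=-\rho^2$ and $2\theta\tau^2a=-\rho$. These equations force $a=\rho$ and $\theta=-1/(2\tau^2)$.

### Remark on the Hypotheses

The proof uses only the second moments of $W$ and $X$ and the Gaussian density in (2). The output need not have zero mean or a density, and $U$ need not be Gaussian. For a hard limiter, for example, $U$ is a mixture of two Gaussians. Proposition 1 also holds whenever $\{(X_k,W_k)\}$ is stationary and ergodic, since the ergodic theorem then gives (2). This covers the ergodic noise mentioned in [1].

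## IV. Earlier Derivations Revisited

All the derivations start from (1) and (2), or from their complex-valued analogues. Table I lists what each needs from that point on.

| Derivation | Integral in (2) | Optimality of the decoder |
|---|---|---|
| Zhang [1] | Evaluated by the noncentral chi-square formula | Reparametrization, then two maximizations by calculus |
| Kramer [10, Prop. 1] | Evaluated as a Gaussian convolution | Auxiliary Gaussian channel, its mutual information, and the bound of the GMI by mutual information |
| Kramer [10, Sec. I-D], specialized to (1) | Evaluated by completing the square | Minimization over a mean and a variance, then conversion back to $(a,\theta)$ |
| Section III | Not evaluated | Jensen's inequality, with equality by (5) |

*Table I. Ingredients of the derivations of Proposition 1.*

The closest argument is [10, Prop. 1], which is already short and also matches second moments. It replaces the channel *output* by a Gaussian variable. This changes the distribution under which $\lambda(W)$ is averaged, so one must first compute $\lambda$ to see that the average is unaffected. We keep the output and replace the *input* $X$ by $U$. The joint law of input and output enters (1) only through $\mathbf E[(W-aX)^2]$, so this replacement needs no such computation.

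Nor has the work been moved into a stronger tool. The bound of the GMI by mutual information is itself proved by Jensen's inequality. Section III keeps that one step, and dispenses with the closed form and with the mutual information of the Gaussian channel.

## V. Super-Nyquist Output Sampling

With oversampling, each input symbol is associated with a vector $\underline W_k$ of distorted samples, and $\{(X_k,\underline W_k)\}$ is stationary and ergodic [1, Sec. VI]. The decoding metric is

$$D(m)=\frac1n\sum_{k=1}^n\big[\underline\beta^T\underline W_k-X_k(m)\big]^2,$$

and the GMI is optimized over $\underline\beta$ and $\theta<0$. Let $\mathbf\Omega=\mathbf E[\underline W\,\underline W^T]$ be finite and invertible, and let $\underline b=\mathbf E[X\underline W]\ne0$. Supplementary Material C deduces the following from Proposition 1.

**Proposition 3** (Zhang [1, Prop. 2]). *The GMI is $-\frac12\log(1-\Delta)$ with $\Delta=\underline b^T\mathbf\Omega^{-1}\underline b/\mathcal E_s$. It is achieved by*

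$$\underline\beta=\frac{\mathcal E_s}{\underline b^T\mathbf\Omega^{-1}\underline b}\,\mathbf\Omega^{-1}\underline b.$$

## VI. Conclusions

The GMI formula for transceiver distortion follows from centering a competing codeword symbol at the linear estimate $\rho W$ and rescaling it by the root-mean-square estimation error $\tau$. The Jacobian supplies the rate $-\log\tau$. What remains is a Jensen gap, which vanishes for the least-squares scaling. The argument relies on the codebook having a quadratic log-density, so it does not give a closed form for other ensembles, such as the antipodal one considered in [1].

## References

[1] W. Zhang, "A general framework for transmission with transceiver distortion and some applications," *IEEE Trans. Commun.*, vol. 60, 2012. arXiv:1012.1539.

[2] A. Ganti, A. Lapidoth, and İ. E. Telatar, "Mismatched decoding revisited: General alphabets, channels with memory, and the wide-band limit," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

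[3] A. Lapidoth and S. Shamai (Shitz), "Fading channels: How perfect need 'perfect side information' be?" *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[4] W. Zhang, "A remark on channels with transceiver distortion," in *Proc. Information Theory and Applications Workshop*, 2016. arXiv:1602.03313.

[5] W. Zhang, Y. Wang, C. Shen, and N. Liang, "A regression approach to certain information transmission problems," *IEEE J. Sel. Areas Commun.*, vol. 37, 2019. arXiv:1906.03777.

[6] Y. Wang and W. Zhang, "Generalized nearest neighbor decoding," *IEEE Trans. Inf. Theory*, vol. 68, 2022. arXiv:2010.06791.

[7] Y. Liu, X. Li, S. Pang, H. Wu, and W. Zhang, "Vectorized generalized nearest neighbor decoding for in-block memory channel," arXiv:2605.15950, 2026.

[8] A. Lapidoth, "Nearest neighbor decoding for additive non-Gaussian noise channels," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[9] J. Scarlett, A. Guillén i Fàbregas, A. Somekh-Baruch, and A. Martinez, "Information-theoretic foundations of mismatched decoding," *Found. Trends Commun. Inf. Theory*, vol. 17, 2020. arXiv:2003.11694.

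[10] G. Kramer, "Information rates for channels with fading, side information and adaptive codewords," *Entropy*, vol. 25, 2023. arXiv:2302.02903.

[11] A. Dembo and I. Kontoyiannis, "Source coding, large deviations, and approximate pattern matching," *IEEE Trans. Inf. Theory*, vol. 48, 2002. arXiv:math/0103007.

[12] S. Pang and W. Zhang, "Generalized nearest neighbor decoding: General input constellation and a case study of interference suppression," arXiv:2409.08826, 2024.

## Supplementary Material

### A. Derivation of Proposition 2

We normalize as in Section III. By symmetry, assume that message $1$ is sent. Let $\mathcal F_n$ be generated by the transmitted codeword and the received sequence. Given $\mathcal F_n$, the metrics $D(m)$ with $m\ne1$ are i.i.d.

*Rates below the GMI.* This is the usual Chernoff argument. Take $a=\rho$, and use Proposition 1 to choose $\theta<0$ with $J(\rho,\theta)>R$. By Markov's inequality and the law of large numbers,

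$$\Pr[D(2)\le D(1)\mid\mathcal F_n]\le\exp\Big(\sum_{k=1}^n\lambda(W_k)-n\theta D(1)\Big)=e^{-nJ(\rho,\theta)+o(n)}\quad\text{a.s.}$$

By the union bound, the conditional error probability tends to $0$ almost surely. By bounded convergence, so does its mean.

*Rates above the GMI.* Here $|\rho|<1$ and $R>0$. If $a=0$, all messages tie and the success probability is $1/|\mathcal M|\to0$. Otherwise, choose $r\in(-1,1)$ with $ar>a\rho$, so close to $\rho$ that $s=\sqrt{1-r^2}$ satisfies $R+\log s>0$. Fix $0<\epsilon<R+\log s$.

Let $U_k=rW_k+sG_k$, where the $G_k$ are i.i.d. $\mathcal N(0,1)$ and independent of everything else. Let $A_n$ be the event that

$$\frac1n\sum_{k=1}^n(W_k-aU_k)^2<D(1)\qquad\text{and}\qquad\frac1{2n}\sum_{k=1}^n(G_k^2-U_k^2)>-\epsilon.$$

The two sides of the first inequality converge almost surely to $1-2ar+a^2$ and $1-2a\rho+a^2$, respectively. The left side of the second converges to $0$. Hence $\Pr[A_n]\to1$, and so $\Pr[A_n\mid\mathcal F_n]\to1$ in probability.

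Substituting $x_k=rW_k+sg_k$ in each coordinate of the second codeword, as in (3), gives

$$\pi_n:=\Pr[D(2)<D(1)\mid\mathcal F_n]\ \ge\ s^n\,\mathbf E\Big[e^{\frac12\sum_k(G_k^2-U_k^2)}\mathbf 1_{A_n}\,\Big|\,\mathcal F_n\Big]\ \ge\ s^ne^{-n\epsilon}\Pr[A_n\mid\mathcal F_n].$$

Thus $(|\mathcal M|-1)\pi_n\to\infty$ in probability. The success probability is at most $\mathbf E[(1-\pi_n)^{|\mathcal M|-1}]$, which tends to $0$. ∎

### B. Complex-Valued Channels

Let $X\sim\mathcal{CN}(0,\mathcal E_s)$ and $a\in\mathbb C$, and replace the squares in (1) and (2) by squared moduli. After normalization, put $\rho=\mathbf E[W\bar X]$ and $\tau=\sqrt{1-|\rho|^2}$. The case $\tau=0$ is handled as before. For $\tau>0$, take $G\sim\mathcal{CN}(0,1)$ independent of $W$, and set

$$U=\bar\rho W+\tau G,\qquad T=\theta|W-aU|^2+|G|^2-|U|^2.$$

Then $\mathbf E|U|^2=1$ and $\mathbf E[W\bar U]=\rho$. The Jacobian is now $\tau^2$, so (3) and (4) hold with $\log\tau^2$ in place of $\log\tau$. For $a=\rho$ and $\theta=-1/\tau^2$,

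$$T=|G|^2-|\bar\rho W+\tau G|^2-|\tau W-\rho G|^2=-|W|^2,$$

so equality holds. Undoing the normalization gives the complex-valued result of [1]:

$$I_{\rm GMI}=-\log(1-\Delta),\qquad \Delta=\frac{|\mathbf E[W\bar X]|^2}{\mathcal E_s\,\mathbf E|W|^2},\qquad a_{\rm opt}=\frac{\mathbf E[W\bar X]}{\mathcal E_s}.$$

### C. Derivation of Proposition 3

For fixed $\underline\beta$, the objective is $J(1,\theta)$ for the scalar output $W=\underline\beta^T\underline W$. If $\underline\beta=0$, it equals $\theta\mathcal E_s-\log\mathbf E[e^{\theta X^2}]\le0$. Otherwise, Proposition 1 bounds it by $-\frac12\log(1-\Delta_\beta)$, where by the Cauchy–Schwarz inequality

$$\Delta_\beta=\frac{(\underline\beta^T\underline b)^2}{\mathcal E_s\,\underline\beta^T\mathbf\Omega\,\underline\beta}\le\frac{\underline b^T\mathbf\Omega^{-1}\underline b}{\mathcal E_s}=\Delta.$$

For the stated $\underline\beta$ we have $\Delta_\beta=\Delta$ and $a_{\rm opt}=\underline\beta^T\underline b/\mathcal E_s=1$. Proposition 1 then gives $\sup_{\theta<0}J(1,\theta)=-\frac12\log(1-\Delta)$. ∎
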